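\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TL}{\dot{\mathbf{F}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\eps}{\varepsilon}

\title[Triebel-Lizorkin multiplier spaces]
{Classification and nesting of Triebel-Lizorkin multiplier spaces}
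\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper classifies the spaces $\M_{p,q}$ of Fourier multipliers of the Triebel-Lizorkin spaces $\TL^\alpha_{p,q}(\R^d)$ with $p,q\in(1,\infty)$. Two of them coincide only if their exponents are equal or conjugate, and for $p\neq2$ the inclusion $\M_{p,q}\subseteq\M_{p,s}$ holds precisely when $s$ lies between $p$ and $q$. The Triebel-Lizorkin spaces on which all multipliers of $L^p$ act are determined exactly. For $p<2$ and $q\notin[p,p']$, there are inclusions beyond those given by duality and interpolation. Their range is found up to boundary points whenever $q\geq 2p/(p+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi\in C_c^\infty(\R^d)$ be supported in $\{|\xi|\leq3/2\}$ and equal to one on $\{|\xi|\leq5/4\}$, and define $\varphi_k$, $k\in\Z$, by $\widehat{\varphi_k}(\xi)=\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)$. For $\alpha\in\R$ and $p,q\in(1,\infty)$, the homogeneous Triebel-Lizorkin space $\TL^\alpha_{p,q}$ is defined by the norm
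\[
 \|f\|_{\TL^\alpha_{p,q}}
 =\bigg\|\bigg(\sum_{k\in\Z}|2^{k\alpha}\varphi_k*f|^q\bigg)^{1/q}\bigg\|_{L^p}.
\]
A function $m\in L^\infty(\R^d)$ is a \emph{Fourier multiplier} of this space if $T_mf=\mathcal{F}^{-1}(m\widehat f\,)$ satisfies
\[
 \|T_mf\|_{\TL^\alpha_{p,q}}\leq C\|f\|_{\TL^\alpha_{p,q}}
 \quad\text{whenever}\quad \widehat f\in C_c^\infty(\R^d\setminus\{0\}).
\]
The space of these multipliers does not depend on $\alpha$ and is denoted by $\M_{p,q}$.

Two families among the spaces $\M_{p,q}$ are classical. The space $\M_{p,2}$ consists of the multipliers of $L^p$, and $\M_{p,p}$ consists of the multipliers of the Besov spaces $\dot{\mathbf B}^\alpha_{p,q}$, which depend neither on $\alpha$ nor on $q$. Each family is a chain ordered by $|1/p-1/2|$; see, e.g., \cite{Ho} and \cite[Section~2.6]{Tr}. For general exponents, the literature has concentrated on sufficient conditions of Mikhlin-H\"ormander type \cite{Tr,Se,Pa} and on multipliers between spaces with $p\leq1$ \cite{Di}.

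The problem considered here is to decide when $\M_{p,q}$ is equal to, or contained in, $\M_{r,s}$. The closest earlier work is that of Christ and Seeger \cite{CS}. They showed, for $p<2$, that certain oscillatory multipliers which are bounded for $p\leq q\leq p'$ become unbounded for $q<p$, so that the second exponent matters. The problem is also related to that of vector-valued extensions of $L^p$ multipliers, studied in \cite{MZ,HR,RT}. To the best of our knowledge, no classification of the spaces $\M_{p,q}$ has been given, and it has not been known on which Triebel-Lizorkin spaces an arbitrary multiplier of $L^p$ is bounded.

\subsection{Main results}

The first theorem gives the classification and describes the dependence on the second exponent completely.

\begin{theorem}\label{thm:classification}
Let $p,q,r,s\in(1,\infty)$.
\begin{enumerate}[(i)]
 \item $\M_{p,q}=\M_{r,s}$ if and only if $(r,s)=(p,q)$ or $(r,s)=(p',q')$.
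 \item If $p\neq2$, then $\M_{p,q}\subseteq\M_{p,s}$ if and only if $\min\{p,q\}\leq s\leq\max\{p,q\}$.
\end{enumerate}
\end{theorem}

To describe inclusions in which both exponents change, set
\[
 \cR(p,q):=\big\{(1/r,1/s)\in(0,1)^2:\M_{p,q}\subseteq\M_{r,s}\big\}.
\]
Duality and interpolation show that $\cR(p,q)$ contains the parallelogram
\[
 \cP(p,q):=\operatorname{conv}\Big\{\big(\tfrac1p,\tfrac1p\big),\big(\tfrac1p,\tfrac1q\big),
 \big(\tfrac1{p'},\tfrac1{p'}\big),\big(\tfrac1{p'},\tfrac1{q'}\big)\Big\}.
\]
Since $\M_{p,q}=\M_{p',q'}$, it is enough to consider $p\leq2$.

\begin{theorem}\label{thm:parallelogram}
If $1<p\leq2\leq q\leq p'$, then $\cR(p,q)=\cP(p,q)$.
\end{theorem}

The case $q=2$ lists all inequalities of Marcinkiewicz-Zygmund type that a multiplier of $L^p$ satisfies automatically.

\begin{corollary}\label{cor:Lp}
For $p,r,s\in(1,\infty)$, the following are equivalent:
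\begin{enumerate}[(i)]
 \item Every Fourier multiplier of $L^p(\R^d)$ is a Fourier multiplier of $\TL^0_{r,s}$.
 \item Every Fourier multiplier of $L^p(\R^d)$ acts boundedly on $L^r(\R^d;\ell^s)$.
 \item $(1/r,1/s)\in\cP(p,2)$.
\end{enumerate}
\end{corollary}

For example, all multipliers of $L^p$ act on $L^2(\ell^s)$ if and only if $|1/s-1/2|\leq\frac12|1/p-1/2|$. In particular, for $p\neq2$ there is a multiplier of $L^p$ which is unbounded on $L^2(\ell^p)$.

The identity $\cR(p,q)=\cP(p,q)$ fails as soon as $p<2$ and $q\notin[p,p']$. For such exponents, define a polygon that is strictly larger than $\cP(p,q)$ by
\[
 \cE(p,q):=
 \begin{cases}
 \operatorname{conv}\Big(\cP(p,q)\cup\big\{\big(\frac12,\frac1q\big),\big(\frac12,\frac1{q'}\big)\big\}\Big),& q>p',\\[2mm]
 \operatorname{conv}\Big\{\big(\frac1q,\frac1q\big),\big(\frac1p,\frac1q\big),
 \big(\frac1{q'},\frac1{q'}\big),\big(\frac1{p'},\frac1{q'}\big)\Big\}
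 \cap\Big(\big[\frac1{p'},\frac1p\big]\times\R\Big),& q<p.
 \end{cases}
\]

\begin{theorem}\label{thm:extrapolation}
Let $1<p<2$ and $q\in(1,\infty)\setminus[p,p']$. Then $\cR(p,q)$ contains the interior of $\cE(p,q)$. Conversely, $\cR(p,q)\subseteq\cE(p,q)$ if $q>p'$, or if $q<p$ and
\begin{equation}\label{eq:integer}
 \Big[\frac{p(2-q)}{p-q},\frac{p}{p-q}\Big]\cap\Z\neq\varnothing.
\end{equation}
Condition \eqref{eq:integer} holds whenever $2p/(p+1)\leq q<p$, and hence whenever $4/3\leq q<p$.
\end{theorem}

To illustrate, take $p=8/5$ and $q=8/7$. Duality and interpolation show that the elements of $\M_{p,q}$ are multipliers of $L^r$ for $|1/r-1/2|\leq1/16$. Theorem~\ref{thm:extrapolation} doubles this range to $|1/r-1/2|<1/8$, and Theorem~\ref{thm:classification} shows that the endpoints are excluded.

The description of $\cR(p,q)$ remains incomplete in three respects. Some boundary points of $\cE(p,q)$ are not decided, and we do not know whether \eqref{eq:integer} can be omitted. For $p<q<2$, we only show that $\cR(p,q)$ lies in the part of $\cP(p,2)$ where $|1/r-1/s|\leq1/p-1/q$.

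\subsection{Methods}

A multiplier $m$ belongs to $\M_{p,q}$ exactly if the convolution operators with symbols $m\widehat{\varphi_k}$, applied coordinatewise, are bounded on $L^p(\ell^q)$. All proofs are carried out for such families of operators.

\subsubsection*{Necessary conditions}
Every finite family of convolution operators on a finite abelian group can be stored in a single multiplier on $\R^d$. For this, band-limited functions are modulated into separate dyadic annuli, a device used in \cite[Section~4.2]{KVV} to compare Triebel-Lizorkin norms. It then remains to construct extremal families on finite groups. For Theorem~\ref{thm:parallelogram}, each operator combines a translation with a chirp in an independent variable of its own, and the norm is estimated by Rosenthal's inequality \cite{Ro}. For Theorem~\ref{thm:extrapolation}, we convolve with a random kernel along lines over a finite field and use the Nikodym maximal inequality of Ellenberg, Oberlin and Tao \cite{EOT}. The integer in \eqref{eq:integer} is the dimension of the ambient space. Theorem~\ref{thm:classification} requires one more family, with many scales.

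\subsubsection*{Sufficient conditions}
The additional inclusions come from superposing random translates, as in Stein's maximal principle \cite{St}. For $q>p'$, Stein's argument applies directly. For $q<p$, it was shown in \cite[Theorem~1.1]{CS}, also by a random construction, that a band-limited kernel lies in $L^q$ if a sequence of its dilates is bounded on $L^p(\ell^q)$. We prove a counterpart for arbitrary families: after renumbering, the $k$-th operator is of restricted weak type $(q,q)$ up to an error of restricted weak type $(p,p)$ and size $k^{1/p-1/q}$. An interpolation argument separates the two contributions.

\subsection{Organization}

Section~\ref{sec:families} relates multipliers to families of convolution operators, and Section~\ref{sec:transference} contains the transference from finite groups. Theorems~\ref{thm:classification} and~\ref{thm:parallelogram}, Corollary~\ref{cor:Lp} and the converse part of Theorem~\ref{thm:extrapolation} are established in Section~\ref{sec:necessary}. The inclusions in Theorem~\ref{thm:extrapolation} are the subject of Section~\ref{sec:sufficient}. The appendix supplies the random kernel.

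\subsection{Notation}

The conjugate exponent of $p$ is $p'$. The measure or cardinality of a set $E$ is $|E|$, and $\Z_L=\Z/L\Z$. We write $|a|_q$ for the $\ell^q$ norm of a sequence, $\|g\|_{p,q}$ for the norm in $L^p(\ell^q)$, and $\tau_zg=g(\cdot-z)$. The pairing $\langle g,f\rangle=\int gf$ is bilinear. Constants implied by $\lesssim$ and $\asymp$ may depend on $d$, $\chi$ and the exponents, but never on a finite group or on the number of operators in a family.

\section{Families of convolution operators}\label{sec:families}

This section records the elementary properties of $\M_{p,q}$ and fixes coordinates for the exponents.

\subsection{Mixed norms}

Let $\T=(T_k)_k$ be a countable family of convolution operators on $\R^d$, on $\Z$ or on a finite abelian group. It acts by $\T g=(T_kg_k)_k$, and its norm on $L^p(\ell^q)$ is denoted by $\|\T\|_{p,q}$. With $\check f(x)=f(-x)$, one has
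\begin{equation}\label{eq:reflection}
 \langle T_kg,f\rangle=\langle T_k\check f,\check g\rangle .
\end{equation}
Together with testing on a single coordinate, this gives
\begin{equation}\label{eq:basic}
 \|\T\|_{p',q'}=\|\T\|_{p,q}
 \quad\text{and}\quad
 \|\T\|_{p,p}=\sup_k\|T_k\|_{L^p\to L^p}\leq\|\T\|_{p,q}.
\end{equation}
By complex interpolation \cite[Chapter~5]{BL}, $\log\|\T\|_{p,q}$ is convex in $(1/p,1/q)$.

\subsection{Multiplier spaces}

For $m\in L^\infty(\R^d)$, let $\T_m$ be the family with symbols $m\widehat{\varphi_k}$, $k\in\Z$. The next lemma is standard.

\begin{lemma}\label{lem:diagonal}
Let $\alpha\in\R$ and $p,q\in(1,\infty)$. Then $m$ is a Fourier multiplier of $\TL^\alpha_{p,q}$ if and only if $\|\T_m\|_{p,q}<\infty$.
\end{lemma}

\begin{proof}
Write $\T_m=(T_k)_k$ and $\Phi_k=\varphi_{k-1}+\varphi_k+\varphi_{k+1}$. The identity $\varphi_k*T_mf=T_k(\Phi_k*f)$ shows that the condition is sufficient. Conversely, take finitely many Schwartz functions $g_k$, with all $k$ in one residue class modulo $3$, and put $f=\sum_k2^{-k\alpha}\Phi_k*g_k$. Then $2^{k\alpha}\varphi_k*T_mf=T_kg_k$ for these $k$, and $\|f\|_{\TL^\alpha_{p,q}}\lesssim\|g\|_{p,q}$ by the Fefferman-Stein maximal inequality \cite{FS}.
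\end{proof}

By \eqref{eq:basic} and interpolation, $\|m\|_\infty\lesssim\|\T_m\|_{2,2}\leq\|\T_m\|_{p,q}$. Hence $\M_{p,q}$, normed by $\|\T_m\|_{p,q}$, is a Banach space that embeds continuously into $L^\infty$. The preceding facts and the closed graph theorem give the following.

\begin{corollary}\label{cor:region}
The set $\cR(p,q)$ is convex, is symmetric about $(1/2,1/2)$ and contains $\cP(p,q)$. If $(1/r,1/s)\in\cR(p,q)$, then $\|\T_m\|_{r,s}\lesssim\|\T_m\|_{p,q}$ for all $m$.
\end{corollary}

\subsection{Coordinates}

For the rest of the paper, set
\[
 u=\frac1p-\frac12,\quad w=\frac1q-\frac1p,\quad h=\Big|\frac1q-\frac12\Big|,
 \qquad \tu=\frac1r-\frac12,\quad \tw=\frac1s-\frac1r.
\]
Passing to conjugate exponents changes the sign of $(\tu,\tw)$. Let $p<2$, so that $u>0$.

If $2\leq q\leq p'$, then $w=-(u+h)$ and $h\leq u$. The set $\cP(p,q)$ has vertices $\pm(u,0)$ and $\pm(u,w)$, and is given by
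\begin{equation}\label{eq:P}
 |\tu|\leq u,\qquad \Big|\tu+\frac{2u}{u+h}\,\tw\Big|\leq u.
\end{equation}
If $q>p'$, then $w=-(u+h)$ and $h>u$. The set $\cE(p,q)$ has vertices $\pm(u,0)$, $\pm(u,w)$ and $\pm(0,h)$, and is given by
\begin{equation}\label{eq:Elarge}
 |\tu|\leq u,\qquad|\tu+\tw|\leq h,\qquad\Big|\tu+\frac uh\,\tw\Big|\leq u.
\end{equation}
If $q<p$, then $w=h-u>0$, and we put $t=(h+u)/w>1$. The set $\cE(p,q)$ has vertices $\pm(u,w)$ and $\pm(u,-w/t)$, and is given by
\begin{equation}\label{eq:Esmall}
 |\tu|\leq u,\qquad|\tu-t\tw|\leq h.
\end{equation}
In this case, the interval in \eqref{eq:integer} equals $[t+1,1/(qw)]$. Its length $p(q-1)/(p-q)$ is at least one when $q\geq2p/(p+1)$, which proves the last assertion of Theorem~\ref{thm:extrapolation}.

\section{Transference from finite groups}\label{sec:transference}

The following proposition reduces all necessary conditions to examples on finite groups. The first step of its proof is a variant of the classical extension of multipliers, cf.\ \cite{Jo}.

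\begin{proposition}\label{prop:transference}
If $(1/r,1/s)\in\cR(p,q)$, then $\|\T\|_{r,s}\lesssim\|\T\|_{p,q}$ for every finite family $\T=(T_k)_{k=1}^N$ of convolution operators on a finite abelian group $G$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{From $G$ to $\Z$.}
Write $G=\prod_{i=1}^D\Z_{n_i}$ and identify it with the box $B=\prod_i\{0,\dots,n_i-1\}\subseteq\Z^D$. Let $R$ be a large common multiple of the $n_i$, and define $\pi:\Z^D\to\Z$ by $\pi(z)=\sum_iR^{i-1}z_i$. Since $\pi$ maps $B_R=\{0,\dots,R-1\}^D$ bijectively onto $\{0,\dots,R^D-1\}$, there is an $R^D$-periodic tiling of $\Z$ by translates of $\pi(B)$.

Let $\T$ act separately on each tile, and average the resulting family over its conjugates by $\tau_1,\dots,\tau_{R^D}$. If $K_k$ is the kernel of $T_k$ with respect to counting measure, the average is the family $\mathbf U$ of convolutions with
\[
 \mu_k=\frac1{|G|}\sum_{a,b\in B}K_k(a-b)\,\delta_{\pi(a)-\pi(b)}.
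\]
By construction, $\|\mathbf U\|_{p,q}\leq\|\T\|_{p,q}$.

Regard a function $g$ on $G$ as a periodic function on $\Z^D$. Set $g^\sharp(\pi(z))=g(z)$ for $z\in B_R$, and $g^\sharp=0$ elsewhere on $\Z$. Then $(\mu_k*g^\sharp)(\pi(z))=T_kg(z)$ whenever $z+B-B\subseteq B_R$. Consequently, $\|\mathbf U\|_{r,s}\geq\frac12\|\T\|_{r,s}$ if $R$ is large enough.

\textbf{Step 2:} \emph{From $\Z$ to $\M_{p,q}$.}
View $\mu_k$ as a measure on $\Z e_1\subseteq\R^d$. By Fubini's theorem, this does not change the norms of $\mathbf U$. Choose Schwartz functions $g_k$ with compact Fourier support such that $\|g\|_{r,s}=1$ and $\|\mathbf Ug\|_{r,s}\geq\frac12\|\mathbf U\|_{r,s}$. Choose $j_0\in\N$ such that all $\widehat{g_k}$ vanish for $|\xi|\geq2^{j_0}/4$, and put
\[
 j_k=j_0+3k,\qquad m=\sum_{k=1}^N\widehat{\mu_k}\,\widehat{\varphi_{j_k}}.
\]
The nonzero members of $\T_m$ form three families, with kernels $(\mu_k*\varphi_{j_k}*\varphi_{j_k+i})_k$ for $i\in\{-1,0,1\}$. The Fefferman-Stein inequality thus gives $\|\T_m\|_{p,q}\lesssim\|\mathbf U\|_{p,q}$.

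The Fourier support of $f_k(x)=e^{2\pi i2^{j_k}x_1}g_k(x)$ lies in $\{3/4\leq2^{-j_k}|\xi|\leq5/4\}$, where $m\widehat{\varphi_{j_k}}=\widehat{\mu_k}$. Since $\mu_k$ is supported in $\Z e_1$, we have $|\mu_k*f_k|=|\mu_k*g_k|$. Placing $f_k$ in the coordinate $j_k$ shows that $\|\T_m\|_{r,s}\geq\|\mathbf Ug\|_{r,s}\geq\frac14\|\T\|_{r,s}$. The claim now follows from Corollary~\ref{cor:region}.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

The restrictions on the exponents are collected in the following theorem.

\begin{theorem}\label{thm:necessary}
Let $1<p\leq2$, $1<q<\infty$ and $(1/r,1/s)\in\cR(p,q)$. Then
\begin{equation}\label{eq:elementary}
 |\tu|\leq u\quad\text{and}\quad|\tw|\leq|w|.
\end{equation}
If $p<2$, then the following hold in addition:
\begin{enumerate}[(i)]
 \item If $2\leq q\leq p'$, then \eqref{eq:P} is satisfied.
 \item If $q>p'$, then \eqref{eq:Elarge} is satisfied.
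 \item If $q<p$ and \eqref{eq:integer} holds, then \eqref{eq:Esmall} is satisfied.
 \item If $q<p$ and $r=p$, then $s\leq p$.
\end{enumerate}
\end{theorem}

In view of Corollary~\ref{cor:region}, this contains Theorem~\ref{thm:parallelogram} and the converse part of Theorem~\ref{thm:extrapolation}. For $p\leq q\leq2$, the inclusion $\M_{p,2}\subseteq\M_{p,q}$ also gives
\begin{equation}\label{eq:between}
 \cR(p,q)\subseteq\cR(p,2)=\cP(p,2).
\end{equation}
We first derive the other two consequences.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The conditions are sufficient by Corollary~\ref{cor:region}. For necessity, duality allows us to assume $p\leq2$.

(ii) Here $\tu=u>0$, and $|\tw|\leq|w|$ by \eqref{eq:elementary}. If $q\geq p$, then $\tw\leq0$ by \eqref{eq:between}, \eqref{eq:P} or \eqref{eq:Elarge}, according to the position of $q$. If $q<p$, then $\tw\geq0$ by Theorem~\ref{thm:necessary}(iv). In each case, $\tw$ lies between $0$ and $w$.

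(i) We may also assume $r\leq2$. Applying \eqref{eq:elementary} in both directions gives $r=p$ and $|\tw|=|w|$. If $p=2$, this means that $s\in\{q,q'\}$. If $p<2$, then $s=q$ by (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
A multiplier of $L^p$ acts on $L^p(\ell^p)$ by Fubini's theorem and on $L^p(\ell^2)$ by \cite{MZ}. Hence (iii) implies (ii) by duality and interpolation. Applying (ii) to $(\varphi_k*f)_k$ gives (i), and (i) implies (iii) by Theorem~\ref{thm:parallelogram}.
\end{proof}

\subsection{Preparations}

The hypotheses of Theorem~\ref{thm:necessary} are in force throughout this section. Since $\cR(p,q)$ is symmetric, an upper bound for a linear form in $(\tu,\tw)$ on $\cR(p,q)$ is also a bound for its absolute value.

For odd $L$, let $C_L$ be convolution on $\Z_L$ with the chirp $z\mapsto L^{-1/2}e^{2\pi iz^2/L}$, with respect to counting measure. It is unitary and $|C_L\delta_0|=L^{-1/2}$. Interpolation, duality and testing on $\delta_0$ therefore give
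\begin{equation}\label{eq:chirp}
 \|C_L\|_{L^\gamma\to L^\gamma}=L^{|1/\gamma-1/2|},\qquad1\leq\gamma\leq\infty.
\end{equation}
Proposition~\ref{prop:transference}, applied to this single operator, yields $|\tu|\leq u$.

Next, consider $\T=(\tau_k)_{k=1}^N$ on $\Z_N$. Comparing $\ell^q_N$ with $\ell^p_N$ gives $\|\T\|_{p,q}\leq N^{|w|}$, while the choice $g_k=\delta_0$ gives $\|\T\|_{r,s}\geq N^{-\tw}$. These two familiar examples prove \eqref{eq:elementary}.

\subsection{The case \texorpdfstring{$2\leq q\leq p'$}{2 <= q <= p'}}

We use Rosenthal's inequality \cite{Ro} in the following form. If $\gamma\geq1$ and $X_k\geq0$ are independent, then
\begin{equation}\label{eq:rosenthal}
 \EE\Big(\sum_kX_k\Big)^\gamma\lesssim\sum_k\EE X_k^\gamma+\Big(\sum_k\EE X_k\Big)^\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}(i)]
Let $L$ be odd, $J\in\N$ and $N=LJ$. Let $G=\Z_J\times\Z_L^N$, with counting measure on $\Z_J$ and the uniform probability measure on each copy of $\Z_L$. Given $g=(g_k)_{k=1}^N$ and $z\in\Z_J$, let $g_{k,z}$ be the function of $x_k$ obtained by averaging $g_k(z,x_1,\dots,x_N)$ over all $x_j$ with $j\neq k$. Define convolution operators on $G$ by
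\[
 T_kg_k(z,x)=(C_L\,g_{k,z-k})(x_k),\qquad k=1,\dots,N.
\]

For the upper bound, put $A_z=\|g(z,\cdot)\|_{p,q}$. For functions $\phi_1,\dots,\phi_N$ on $\Z_L$, H\"older's inequality and \eqref{eq:rosenthal}, with $X_k=|\phi_k(x_k)|^{q'}$ and $\gamma=p'/q'$, give
\begin{align*}
 \Big|\sum_k\langle g_{k,z},\phi_k\rangle\Big|
 &=\Big|\EE_x\sum_kg_k(z,x)\phi_k(x_k)\Big|\\
 &\lesssim A_z\max\Big\{\Big(\sum_k\|\phi_k\|_{p'}^{p'}\Big)^{1/p'},
 \Big(\sum_k\|\phi_k\|_{q'}^{q'}\Big)^{1/q'}\Big\}.
\end{align*}
By duality, we can write $g_{k,z}=a_{k,z}+b_{k,z}$ with
\[
 \sum_k\|a_{k,z}\|_p^p\lesssim A_z^p\quad\text{and}\quad\sum_k\|b_{k,z}\|_q^q\lesssim A_z^q.
\]
Since $p\leq q$ and $G$ has measure $J$, the norm of $L^p(G;\ell^q)$ is dominated both by that of $L^p(G;\ell^p)$ and by $J^{|w|}$ times that of $L^q(G;\ell^q)$. Use the first bound for the contribution of the $a_{k,z}$ and the second for that of the $b_{k,z}$. By \eqref{eq:chirp},
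\[
 \|\T g\|_{p,q}\lesssim L^u\Big(\sum_zA_z^p\Big)^{1/p}+J^{|w|}L^h\Big(\sum_zA_z^q\Big)^{1/q}
 \leq\big(L^u+J^{u+h}L^h\big)\|g\|_{p,q}.
\]

For the lower bound, let $g_k$ be the indicator function of $\{z=-k,\ x_k=0\}$. Then $|T_kg_k|=L^{-1/2}\one_{\{z=0\}}$, so that $\|\T g\|_{r,s}=L^{-1/2}N^{1/s}$. For fixed $z$, the function $|g(z,\cdot)|_s^s$ is binomially distributed with parameters $L$ and $1/L$. Each of its moments is bounded independently of $L$, whence $\|g\|_{r,s}\lesssim J^{1/r}$. It follows that $\|\T\|_{r,s}\gtrsim L^{\tu}N^{\tw}$.

Finally, take $J=\lceil L^{(u-h)/(u+h)}\rceil$, so that $N\asymp L^{2u/(u+h)}$. Proposition~\ref{prop:transference} gives $L^{\tu}N^{\tw}\lesssim L^u$, and letting $L\to\infty$ proves \eqref{eq:P}.
\end{proof}

\subsection{Norm estimates for convolutions along lines}

The next two cases use the following kernel, which is constructed in Appendix~\ref{sec:kernel}.

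\begin{lemma}\label{lem:kernel}
For every $L\geq3$, there is $\kappa:\Z_L\to\{\pm L^{-1/2}\}$ such that
\[
 \Big|\sum_{x,y\in\Z_L}\kappa(x-y)g(y)f(x)\Big|\lesssim(\log L)^4\Big(\frac{ab(a+b)}L\Big)^{1/2}
\]
whenever $g$ and $f$ are bounded by one and supported on at most $a$ and $b$ points, respectively.
\end{lemma}

Let $L$ be an odd prime and let $G=\Z_L^n$ carry counting measure. The dimension $n$ will depend only on $p$ and $q$. For $N\leq L^n$ and nonzero vectors $v_1,\dots,v_N\in G$, not necessarily distinct, define
\begin{equation}\label{eq:lines}
 T_kg(x)=\sum_{z\in\Z_L}\kappa(z)\,g(x-zv_k).
\end{equation}
A \emph{labelled line} is a pair $(k,\lambda)$ in which $\lambda\subseteq G$ is a line with direction $v_k$. For $1\leq a,b\leq L$, let $\Theta(a,b)$ be the largest ratio $|\Omega|/|U|$ that arises in the following way. Take a nonempty set $U\subseteq G$ and a collection of labelled lines, each containing at least $b$ points of $U$. Select at most $2a$ points on each labelled line, and let $\Omega$ be the set of selected points.

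\begin{lemma}\label{lem:lines}
If $1<q_0\leq p_0<\infty$, then the family \eqref{eq:lines} satisfies
\[
 \|\T\|_{p_0,q_0}\lesssim1+(\log L)^9\max_{1\leq a,b\leq L}\Psi(a,b),
\]
where
\[
 \Psi(a,b)=\Big(\frac{a+b}L\Big)^{1/2}\Big(\frac ba\Big)^{1/q_0-1/2}\Theta(a,b)^{1/q_0-1/p_0}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=1/q_0-1/p_0$. We estimate $\sum_k\langle T_kg_k,f_k\rangle$ for $\|g\|_{p_0,q_0}\leq1$ and $\|f\|_{p_0',q_0'}\leq1$. All values of $g_k$ and $f_k$ have modulus at most one, and those of modulus below $L^{-2n-1}$ contribute $O(1)$. After splitting the rest into $O(\log^3L)$ terms, we may assume the following:
\begin{enumerate}[(a)]
 \item $\alpha\one_{A_k}\leq|g_k|\leq2\alpha\one_{A_k}$ and $\beta\one_{B_k}\leq|f_k|\leq2\beta\one_{B_k}$ for some $\alpha,\beta>0$ and sets $A_k,B_k$;
 \item for some $\mu\geq1$, each point of $U=\bigcup_kB_k$ lies in between $\mu$ and $2\mu$ of the sets $B_k$.
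\end{enumerate}
The pairing is a sum over labelled lines. Those that contribute fall into $O(\log^2L)$ classes, defined by
\[
 a\leq|A_k\cap\lambda|<2a\quad\text{and}\quad b\leq|B_k\cap\lambda|<2b
\]
for powers of two $a$ and $b$. Fix a class, let $P$ be its cardinality, and let $\Omega$ be the union of the corresponding sets $A_k\cap\lambda$. H\"older's inequality on $\Omega$ and condition (b) give, respectively,
\[
 \alpha(Pa)^{1/q_0}\leq|\Omega|^\sigma
 \quad\text{and}\quad
 \beta(Pb)^{1/q_0'}\leq\beta(2\mu|U|)^{1/q_0'}\lesssim|U|^{-\sigma}.
\]
Hence $\alpha\beta P\lesssim a^{-1/q_0}b^{-1/q_0'}\Theta(a,b)^\sigma$. By Lemma~\ref{lem:kernel}, the class contributes at most a constant times
\[
 \alpha\beta P\,(\log L)^4\Big(\frac{ab(a+b)}L\Big)^{1/2}\lesssim(\log L)^4\,\Psi(a,b).
 \qedhere
\]
\end{proof}

\subsection{The case \texorpdfstring{$q>p'$}{q > p'}}

Here a single line suffices.

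\begin{proof}[Proof of Theorem~\ref{thm:necessary}(ii)]
Take $n=1$, $N\leq L$ and $v_k=1$ for all $k$. Then $\Theta(a,b)\leq\min\{2Na,L\}/b$. Apply Lemma~\ref{lem:lines} with $(p_0,q_0)=(p',q')$, for which
\[
 \Psi(a,b)\leq\Big(\frac{a+b}L\Big)^{1/2}a^{-h}b^{-u}\min\{2Na,L\}^{h+u}.
\]
Recall that $u,h<1/2$. If $a\leq b$, then $\Psi(a,b)\lesssim L^{-u}a^{-h}(Na)^hL^u=N^h$. If $a\geq b$, then $\Psi(a,b)\lesssim L^{-h}L^{h+u}=L^u$. Thus, by \eqref{eq:basic},
\[
 \|\T\|_{p,q}\lesssim(\log L)^9(N^h+L^u).
\]
On the other hand, $g_k=\delta_k$ gives $|T_kg_k|=L^{-1/2}$, so that $\|\T\|_{r,s}\geq L^{\tu}N^{\tw}$. Proposition~\ref{prop:transference}, used with $N=L$ and with $N=\lceil L^{u/h}\rceil$, yields the last two inequalities in \eqref{eq:Elarge}.
\end{proof}

\subsection{The case \texorpdfstring{$q<p$}{q < p}}

The Nikodym maximal inequality \cite[Section~4]{EOT} states that
\[
 \Big\|\sup_{\lambda\ni x}\sum_{y\in\lambda}|f(y)|\Big\|_{\ell^n(\Z_L^n)}
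 \leq C_n\,L\,\|f\|_{\ell^n(\Z_L^n)},
\]
where the supremum is taken over all lines through $x$. In particular, the lines that contain at least $b$ points of a set $U\subseteq\Z_L^n$ cover at most $C_n^n(L/b)^n|U|$ points.

\begin{proof}[Proof of Theorem~\ref{thm:necessary}(iii)]
Let $n=\lceil t+1\rceil\geq3$. By \eqref{eq:integer}, we have $nw\leq1/q$. Choose $Y\subseteq\Z_L$ with $|Y|=\lceil L^{t-n+2}\rceil$, and let $v_1,\dots,v_N$ enumerate $\{1\}\times\Z_L^{n-2}\times Y$. These vectors are pairwise non-parallel, and $N\asymp L^t$.

The vectors with last coordinate $y$ lie in the hyperplane $\{x_n=yx_1\}$. We may apply the Nikodym inequality in $G$, or apply it in each translate of these hyperplanes and sum. This gives the two estimates
\begin{equation}\label{eq:theta}
 \Theta(a,b)\lesssim(L/b)^n
 \quad\text{and}\quad
 \Theta(a,b)\lesssim|Y|(L/b)^{n-1}\lesssim L^{t+1}b^{-t}.
\end{equation}
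Use Lemma~\ref{lem:lines} with $(p_0,q_0)=(p,q)$. For $a\leq b$, the first estimate in \eqref{eq:theta} gives
\[
 \Psi(a,b)\lesssim(b/L)^{1/2}\,b^h\,(L/b)^{nw}=L^h(b/L)^{1/q-nw}\leq L^h.
\]
For $a\geq b$, the second estimate and the identities $(t+1)w=2h$ and $tw=h+u$ give
\[
 \Psi(a,b)\lesssim L^{-h}\,b^h\,L^{2h}\,b^{-h-u}\leq L^h.
\]
Therefore $\|\T\|_{p,q}\lesssim(\log L)^9L^h$.

If $g_k=\delta_0$, then $|T_kg_k|=L^{-1/2}$ on the line spanned by $v_k$, and these lines meet only at the origin. Hence $\|\T\|_{r,s}\gtrsim L^{\tu}N^{-\tw}\asymp L^{\tu-t\tw}$. Proposition~\ref{prop:transference} now gives \eqref{eq:Esmall}.
\end{proof}

\subsection{The case \texorpdfstring{$q<p$}{q < p} and \texorpdfstring{$r=p$}{r = p}}

Some of the points that remain to be excluded lie on the boundary of $\cE(p,q)$. We use kernels whose $L^p$ mass is spread evenly over many scales. Their analysis relies on a division of a tree into heavy and light vertices, as in \cite{ST}.

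\begin{proof}[Proof of Theorem~\ref{thm:necessary}(iv)]
Let $L\geq3$ be odd and let $G=\Z_L^D$ carry counting measure. For $0\leq j\leq D$, call the cosets of $V_j=\Z_L^j\times\{0\}^{D-j}$ the \emph{cubes of level} $j$. They form a tree under inclusion. Let $W_j$ apply $C_L$ in each of the first $j$ variables, and define
\[
 T_k=\sum_{j=0}^{D-1}L^{-ju}\,\tau_{ke_{j+1}}W_j,\qquad k=1,\dots,L-1.
\]
The cubes $V_j+ke_{j+1}$ that occur here are pairwise disjoint, and $|T_k\delta_0|=L^{-j/p}$ on $V_j+ke_{j+1}$. Taking $g_k=\delta_0$ thus gives
\[
 \|\T\|_{p,s}\geq D^{1/p}(L-1)^{1/p-1/s}.
\]
We will show that $\|\T\|_{p,q}\lesssim D^{1/p}$ once $D$ is large in terms of $L$. By Proposition~\ref{prop:transference}, this forces $s\leq p$.

Let $\|g\|_{p,q}=1$. For a cube $Q$ of level $j<D$, put
\[
 F_{Q,k}=L^{-ju}\,\tau_{ke_{j+1}}W_j(\one_Qg_k),\qquad a_{Q,k}=\|\one_Qg_k\|_2.
\]
The function $F_{Q,k}$ is supported on the sibling $Q+ke_{j+1}$ of $Q$. It satisfies $\|F_{Q,k}\|_2=|Q|^{-u}a_{Q,k}$, and hence $\|F_{Q,k}\|_p\leq a_{Q,k}$. Since $1<q<p<2$, we also have
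\begin{equation}\label{eq:tree}
 |\T g|_q\leq\sum_{Q,k}|F_{Q,k}|
 \quad\text{and}\quad
 \sum_{Q,k}a_{Q,k}^p\leq D\sum_k\|g_k\|_p^p\leq D.
\end{equation}

Put $\mu(Q)=\sum_k\|\one_Qg_k\|_2^2$. In each cube of positive level, choose one child with maximal $\mu$ and call it \emph{heavy}. All other cubes, including $G$, are \emph{light}. For numbers $m_1\geq m_2,\dots,m_L\geq0$, concavity gives
\[
 \Big(\sum_im_i\Big)^{p/2}\leq m_1^{p/2}+\frac p2\sum_{i\geq2}m_i^{p/2}
 =\sum_im_i^{p/2}-\Big(1-\frac p2\Big)\sum_{i\geq2}m_i^{p/2}.
\]
Apply this to the children of every cube and sum over the tree. The sum telescopes, and we obtain
\begin{equation}\label{eq:light}
 \Big(1-\frac p2\Big)\sum_{Q\text{ light}}\mu(Q)^{p/2}\leq\|g\|_{p,2}^p\leq1.
\end{equation}
Let $K$ be the least integer with $L^K\geq2D$. Call $Q$ \emph{deep} if it is heavy and its first $K$ ancestors exist and are heavy. We split the first sum in \eqref{eq:tree} accordingly.

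\emph{Cubes that are not deep.} Each of these is reached from a light cube by passing at most $K$ times to the heavy child. By \eqref{eq:light}, the corresponding numbers $a_{Q,k}^p$ have sum $O(LK)$. Every point lies in the support of at most $LD$ functions $F_{Q,k}$. By H\"older's inequality, this part of the sum has $L^p$ norm $O((LD)^{1/p'}(LK)^{1/p})$. Since $p<2$ and $K\lesssim\log(2D)$, this is at most $D^{1/p}$ for large $D$.

\emph{Deep cubes.} Let $\mathcal S$ be the collection of cubes $R=Q+ke_{j+1}$ with $Q$ deep of level $j$. Such a cube $R$ is light and determines $(Q,k)$, because $Q$ is its heavy sibling. We therefore write $F_R$ and $a_R$.

Suppose that $R,R_1\in\mathcal S$ and $R_1\subsetneq R$. The first $K$ ancestors of $R_1$ are heavy, so its $(K+1)$-st ancestor is contained in $R$. The parent of $R_1$ is reached from this ancestor by passing $K$ times to the heavy child. Hence the cubes $R_1$ of any one level cover at most $L^{-K}|R|$ points of $R$, and all of them together cover at most $|R|/2$ points. Consequently, there are pairwise disjoint sets $R^\circ\subseteq R$, $R\in\mathcal S$, with $|R^\circ|\geq|R|/2$.

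Let $\phi\geq0$ with $\|\phi\|_{p'}=1$, and let $\phi_R$ be the square root of the mean of $\phi^2$ over $R$. Doob's maximal inequality in $L^{p'/2}$ gives
\[
 \sum_{R\in\mathcal S}|R|\,\phi_R^{p'}\leq2\sum_{R\in\mathcal S}|R^\circ|\,\phi_R^{p'}\lesssim1,
\]
with a constant independent of $L$ and $D$. By the Cauchy-Schwarz and H\"older inequalities and \eqref{eq:tree},
\[
 \sum_{R\in\mathcal S}\langle|F_R|,\phi\rangle
 \leq\sum_{R\in\mathcal S}a_R\,|R|^{1/p'}\phi_R\lesssim D^{1/p}.
\]
This proves the required bound for $\|\T\|_{p,q}$.
\end{proof}

\section{Sufficient conditions}\label{sec:sufficient}

This section proves the following estimate, which gives the inclusions in Theorem~\ref{thm:extrapolation}.

\begin{theorem}\label{thm:sufficient}
Let $1<p<2$ and $q\in(1,\infty)\setminus[p,p']$, and let $(1/r,1/s)$ be an interior point of $\cE(p,q)$. Then $\|\T\|_{r,s}\lesssim\|\T\|_{p,q}$ for every finite family $\T$ of convolution operators on $\R^d$ with bounded, compactly supported kernels.
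\end{theorem}

To pass to $\T_m$, choose $\psi\in C_c^\infty(\R^d)$ with $\psi(0)=1$ and $\widehat\psi\geq0$. Multiply the kernels of a finite subfamily of $\T_m$, which are bounded, by $\psi(\eps\,\cdot)$. The new family is an average of conjugates of the old one by modulations, so its norm on $L^p(\ell^q)$ is at most $\|\T_m\|_{p,q}$. As $\eps\to0$, its pairings with bounded, compactly supported functions converge to those of the old family. Thus Theorem~\ref{thm:sufficient} implies $\|\T_m\|_{r,s}\lesssim\|\T_m\|_{p,q}$.

From now on, $\T$ is as in Theorem~\ref{thm:sufficient} and $\|\T\|_{p,q}=1$. All functions are bounded with compact support, and all sets $E,F$ are bounded and of positive measure.

\subsection{Random superpositions}

Suppose that the sets and supports under consideration lie in a ball $B$ centered at the origin. Fix a cube $Q$ so large that $|Q|\geq2|B|$, that $|Q+B|\leq2|Q|$, and that $Q_0=\{x:x+B\subseteq Q\}$ has measure at least $|Q|/2$. For $E\subseteq B$, put $n_E=\lceil|Q|/|E|\rceil\leq2|Q|/|E|$ and
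\[
 S_E\phi=\sum_{i=1}^{n_E}\eps_i\,\tau_{z_i}\phi,
\]
where the signs $\eps_i\in\{\pm1\}$ and the points $z_i\in Q$ are independent and uniformly distributed. The operator $S_E$ commutes with convolutions.

\begin{lemma}\label{lem:superposition}
If $\phi$ is supported in $B$ and takes values in a finite-dimensional normed space, then
\[
 \EE\|S_E\phi(x)\|\geq\frac1{4|E|}\int_E\|\phi\|\qquad\text{for all}\quad x\in Q_0.
\]
\end{lemma}

\begin{proof}
The average of $\|S_E\phi(x)\|$ over the signs is at least $\|\phi(x-z_i)\|$ for each $i$. Use this on the event that $i$ is the only index with $x-z_i\in E$. Summing over these disjoint events gives the lower bound
\[
 \frac{n_E}{|Q|}\Big(1-\frac{|E|}{|Q|}\Big)^{n_E-1}\int_E\|\phi\|.
\]
The middle factor is at least $1/4$, because $|E|/|Q|\leq1/2$.
\end{proof}

\subsection{The case \texorpdfstring{$q>p'$}{q > p'}}

The argument in this case is a vector-valued version of that in \cite{St}; see also \cite[Chapter~VI]{GR}.

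\begin{proof}[Proof of Theorem~\ref{thm:sufficient} for $q>p'$]
Given $g$, let $E=\{|\T g|_q>1\}$ and suppose that $|E|>0$. Since $q\geq2$, the inequalities of Khintchine and Minkowski give $\EE\|S_Eg\|_{2,q}^2\lesssim n_E\|g\|_{2,q}^2$. By Lemma~\ref{lem:superposition} and H\"older's inequality on $Q+B$,
\[
 |Q|^{1/p}\lesssim\EE\|\T S_Eg\|_{p,q}\leq\EE\|S_Eg\|_{p,q}
 \lesssim|Q|^u\,n_E^{1/2}\|g\|_{2,q}.
\]
Hence $|E|\lesssim\|g\|_{2,q}^2$. By the Marcinkiewicz interpolation theorem, $\|\T\|_{\gamma,q}\lesssim1$ for each $\gamma\in[p,2)$. Every interior point of $\cE(p,q)$ is a convex combination of points of $\cP(p,q)$ and of the points $(1/\gamma,1/q)$ and $(1/\gamma',1/q')$, for some $\gamma<2$ close to $2$. The claim follows from \eqref{eq:basic} and interpolation.
\end{proof}

\subsection{The case \texorpdfstring{$q<p$}{q < p}}

The main step is the following estimate for the individual operators.

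\begin{proposition}\label{prop:ordering}
Let $1<q<p<2$. The operators in $\T$ can be numbered $T_1,T_2,\dots$ in such a way that
\[
 |\langle T_kg,f\rangle|\lesssim\min\{k,\Lambda\}^{-w}\Lambda^{-u}\,|E|^{1/2}|F|^{1/2}
\]
whenever $|g|\leq\one_F$ and $|f|\leq\one_E$, where $\Lambda=\max\{|E|/|F|,|F|/|E|\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:reflection}, it suffices to treat $|E|\geq|F|$. In this case, $\Lambda^{-u}|E|^{1/2}|F|^{1/2}=|F|^{1/p}|E|^{1/p'}$. For $n\in\N$, define
\[
 A_k(n)=\sup\Big\{|F|^{-1/p}|E|^{-1/p'}\int_E|T_kg|\;:\;|g|\leq\one_F,\ |E|\geq n|F|\Big\}.
\]
We claim that fewer than $n$ indices $k$ satisfy $A_k(n)>100\,n^{-w}$.

Suppose that $n$ indices do, and let $k$ range over these. Choose corresponding $g_k,E_k,F_k$, put $\Lambda_k=|E_k|/|F_k|\geq n$, and form independent superpositions
\[
 X_k=\Lambda_k^{1/p}S_{E_k}g_k.
\]
Lemma~\ref{lem:superposition} gives $\EE|T_kX_k(x)|\geq25\,n^{-w}$ for $x\in Q_0$. By Jensen's inequality,
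\begin{equation}\label{eq:output}
 \EE\|\T X\|_{p,q}^p\geq\frac{|Q|}2\big(25\,n^{1/q-w}\big)^p>12\,n|Q|.
\end{equation}

To estimate $X$, fix $x\in\R^d$. Since $p\leq2$, averaging first over the signs gives
\[
 \EE|X_k(x)|^p\leq\Lambda_kn_{E_k}\frac{|F_k|}{|Q|}\leq2.
\]
Moreover, the probability that $X_k(x)\neq0$ is at most $n_{E_k}|F_k|/|Q|\leq2/n$. If $\nu$ denotes the number of nonzero coordinates of $X(x)$, then H\"older's inequality and $1<p/q<2$ give
\[
 |X(x)|_q^p\leq\nu^{p/q-1}\sum_k|X_k(x)|^p
 \leq\sum_k|X_k(x)|^p\Big(1+\sum_{j\neq k}\one_{\{X_j(x)\neq0\}}\Big).
\]
By independence, the right-hand side has expectation at most $6n$. Since $X$ is supported in $Q+B$, it follows that $\EE\|X\|_{p,q}^p\leq12\,n|Q|$. This contradicts \eqref{eq:output} and proves the claim.

Let $n(k)$ be the least $n\in\{1,2,4,\dots\}$ with $A_k(n)>100\,n^{-w}$, with $n(k)=\infty$ if there is none. By the claim, each finite value $n$ is taken fewer than $n$ times. In particular, $n(k)\geq2$. Number the operators so that $n(k)$ is nondecreasing; then $k\leq2n(k)$. Given $\Lambda\geq1$, let $n$ be the largest power of two with $n\leq\Lambda$ and $n<n(k)$. Then $n\geq\frac14\min\{k,\Lambda\}$ and $A_k(n)\leq100\,n^{-w}$, which is the asserted estimate.
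\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient} for $q<p$]
It suffices to prove, at every interior point of $\cE(p,q)$, that
\begin{equation}\label{eq:restricted}
 \Big|\sum_k\langle T_kg_k,f_k\rangle\Big|\lesssim|F|^{1/r}|E|^{1/r'}
 \quad\text{whenever}\quad|g|_s\leq\one_F,\quad|f|_{s'}\leq\one_E.
\end{equation}
Indeed, \eqref{eq:restricted} says that $\T$ maps $L^{r,1}(\ell^s)$ into $L^{r,\infty}(\ell^s)$. For fixed $s$, this then holds for an open set of exponents $r$, and real interpolation \cite[Chapter~5]{BL} gives the strong estimate.

By \eqref{eq:reflection}, we may assume $\tw\geq0$. Put $\theta=\tw/w$. The inequalities \eqref{eq:Esmall} are strict, so $\tu<u$ and $\theta(h+u)<h+\tu$. It follows that $\theta<1$ and that $u_1=(\tu-\theta u)/(1-\theta)$ satisfies $-h<u_1<u<h$. Define $\rho\in(q,q')$ by $1/\rho=1/2+u_1$. Then
\begin{equation}\label{eq:exponents}
 \frac1r=\frac\theta p+\frac{1-\theta}\rho
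 \quad\text{and}\quad
 \frac1s=\frac\theta q+\frac{1-\theta}\rho.
\end{equation}

\textbf{Step 1:} \emph{Decomposition.}
Number the operators as in Proposition~\ref{prop:ordering}, and let $g_k^*$ be the decreasing rearrangement of $|g_k|$. For each $k$, choose pairwise disjoint sets $F_{k,j}$, $j\in\Z$, that cover $\{g_k\neq0\}$ up to a null set and satisfy $|F_{k,j}|=2^j$ and $|g_k|\leq g_k^*(2^j)$ on $F_{k,j}$. Choose sets $E_{k,j}$ for $f_k$ in the same way. These sets are kept fixed. For $\ell\in\Z$, define
\[
 B_{k,\ell}(\phi,\psi)=\sum_{j\in\Z}\big\langle T_k(\one_{F_{k,j}}\phi),\one_{E_{k,j+\ell}}\psi\big\rangle.
\]
Then $\langle T_kg_k,f_k\rangle=\sum_\ell B_{k,\ell}(g_k,f_k)$. All these series converge absolutely, because the kernels are bounded.

Let $a,b>0$ and $1<\gamma<\infty$, and suppose that $|\phi|\leq|g_k|^a$ and $|\psi|\leq|f_k|^b$. Proposition~\ref{prop:ordering} and H\"older's inequality give
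\begin{equation}\label{eq:block}
\begin{split}
 |B_{k,\ell}(\phi,\psi)|
 &\lesssim\min\{k,2^{|\ell|}\}^{-w}\,2^{-u|\ell|}\sum_jg_k^*(2^j)^a\,f_k^*(2^{j+\ell})^b\,2^{j+\ell/2}\\
 &\lesssim\min\{k,2^{|\ell|}\}^{-w}\,2^{(|1/\gamma-1/2|-u)|\ell|}\,
 \big\||g_k|^a\big\|_\gamma\big\||f_k|^b\big\|_{\gamma'}.
\end{split}
\end{equation}

\textbf{Step 2:} \emph{The terms with $k\leq2^{|\ell|}$.}
Apply \eqref{eq:block} with $a=b=1$ and $\gamma=r$. Since $|\tu|<u$, the sum over $\ell$ converges. The total contribution of these terms is therefore at most a constant times
\[
 \sum_kk^{-w}\|g_k\|_r\|f_k\|_{r'}\leq\|g\|_{r,r}\,\big\|(k^{-w}f_k)_k\big\|_{r',r'}.
\]
The first factor is at most $|F|^{1/r}$, because $s\leq r$. For the second, note that $1/r'=1/s'+\tw$, and that $(k^{-w})_k\in\ell^{1/\tw}$ since $\tw<w$. By H\"older's inequality, the second factor is $O(|E|^{1/r'})$.

\textbf{Step 3:} \emph{The terms with $k>2^{|\ell|}$.}
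For $0\leq\operatorname{Re}z\leq1$, put
\[
 g_k^z=\frac{g_k}{|g_k|}\,|g_k|^{s(z/q+(1-z)/\rho)},\qquad
 f_k^z=\frac{f_k}{|f_k|}\,|f_k|^{s'(z/q'+(1-z)/\rho')},
\]
with the value zero where $g_k$, respectively $f_k$, vanishes. The function
\[
 \Gamma_\ell(z)=\sum_{k>2^{|\ell|}}B_{k,\ell}(g_k^z,f_k^z)
\]
is bounded and continuous on the strip and holomorphic in its interior. By \eqref{eq:exponents}, $g^\theta=g$ and $f^\theta=f$.

Let $\operatorname{Re}z=1$. Then $|g^z|_q\leq\one_F$ and $|f^z|_{q'}\leq\one_E$. Take independent random signs $\eps_j$, and multiply $g_k^z$ on $F_{k,j}$ and $f_k^z$ on $E_{k,j+\ell}$ by $\eps_j$. Pairing the modified functions through $T_k$ and taking the expectation gives $B_{k,\ell}(g_k^z,f_k^z)$. Since $\|\T\|_{p,q}=1$, we conclude that
\[
 |\Gamma_\ell(z)|\leq|F|^{1/p}|E|^{1/p'}.
\]
Let $\operatorname{Re}z=0$, and put $\delta=h-|u_1|>0$. Then \eqref{eq:block} with $\gamma=\rho$, the identity $u+w=h$ and H\"older's inequality give
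\[
 |\Gamma_\ell(z)|\lesssim2^{-\delta|\ell|}\sum_k\|g_k\|_s^{s/\rho}\|f_k\|_{s'}^{s'/\rho'}
 \leq2^{-\delta|\ell|}|F|^{1/\rho}|E|^{1/\rho'}.
\]
The three lines theorem and \eqref{eq:exponents} now yield $|\Gamma_\ell(\theta)|\lesssim2^{-(1-\theta)\delta|\ell|}|F|^{1/r}|E|^{1/r'}$. Summing over $\ell$ and adding the bound from Step~2 proves \eqref{eq:restricted}.
\end{proof}

\appendix

\section{A random kernel}\label{sec:kernel}

The proof below combines Dudley's entropy bound with Maurey's empirical method, following the approach of \cite{RV} to sparse vectors.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Write $\widehat g(\xi)=\sum_zg(z)e^{-2\pi iz\xi/L}$. For $0<\eta\leq1$, let $\mathcal N(\eta)$ be the least number of balls of radius $\eta$ for the norm $g\mapsto\|\widehat g\|_\infty$ that cover the unit ball of $\ell^1(\Z_L)$.

Each element of this unit ball is the mean of a random vector with values in
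\[
 \{0\}\cup\{\pm2\delta_z,\pm2i\delta_z:z\in\Z_L\}.
\]
By Hoeffding's inequality and a union bound over $\xi$, it lies within distance $\eta$ of an average of $O(\eta^{-2}\log L)$ such values. Hence $\log\mathcal N(\eta)\lesssim\eta^{-2}\log^2L$. A volume comparison also gives $\mathcal N(\eta)\leq(3/\eta)^{2L}$. Using the second estimate for $\eta<1/L$ and the first otherwise, we obtain
\begin{equation}\label{eq:entropy}
 \int_0^1\sqrt{\log\mathcal N(\eta)}\,d\eta\lesssim\log^2L.
\end{equation}

Let $\kappa(z)=L^{-1/2}\eps_z$ with independent random signs, and fix $a,b$. The sum in the lemma is the process
\[
 X(g,f)=L^{-1/2}\sum_z\eps_z\,(f*\check g)(z).
\]
Admissible functions satisfy $\|g\|_1\leq a$, $\|g\|_2\leq\sqrt a$, $\|f\|_1\leq b$ and $\|f\|_2\leq\sqrt b$. By Plancherel's theorem, the real and imaginary parts of $X$ have subgaussian increments with respect to the metric
\[
 L^{-1/2}\big(\sqrt a\,\|\widehat f-\widehat{f_1}\|_\infty+\sqrt b\,\|\widehat g-\widehat{g_1}\|_\infty\big).
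\]
Dudley's entropy bound \cite[Chapter~11]{LT} and \eqref{eq:entropy} therefore give
\[
 \EE\sup_{g,f}|X(g,f)|\lesssim L^{-1/2}\big(b\sqrt a+a\sqrt b\big)\log^2L
 \lesssim\Big(\frac{ab(a+b)}L\Big)^{1/2}\log^2L.
\]
Divide by the right-hand side and sum over the $O(\log^2L)$ pairs of powers of two $a,b\leq2L$. Any choice of signs for which the resulting sum does not exceed its expectation has the required property.
\end{proof}

\end{document}
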